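# Cluster structures for Kac–Moody groups without a symmetrizer

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** A square integer matrix $(b_{uv})$ is *sign-skew-symmetric* if $b_{uv}$ and $-b_{vu}$ always have the same sign ($+$, $-$ or $0$). It is *totally sign-skew-symmetric* if this persists under every sequence of mutations. The latter is the condition under which Fomin and Zelevinsky [FZ02] attach a cluster algebra to a matrix. It is automatic for skew-symmetrizable matrices, but otherwise it has been verified in few cases. A family of $3\times3$ examples is given in [FZ02]. The acyclic case was conjectured in [BFZ] and proved by Huang and Li [HL].

A basic source of exchange matrices is the construction of [BFZ], which starts from a generalized Cartan matrix $A$ and a word. For symmetrizable $A$ it gives cluster structures on Schubert cells and double Bruhat cells. See [BFZ] for finite type, [GLS11] for symmetric $A$, and [De], [W], [GY], [SW] for symmetrizable $A$.

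When $A$ is not symmetrizable, the Kac–Moody group, its cells and the generalized minors still exist. As far as we know, it has been open whether the matrices of [BFZ] are then totally sign-skew-symmetric, that is, whether there is a cluster algebra at all. We settle this question and identify the resulting algebras.

**0.2.** Let $A=(a_{ij})_{i,j\in I}$ be any generalized Cartan matrix and let $(i_1,\dots,i_N)$ be any word in $I$. We prove the following in §4 and §5.

(a) *The exchange matrix attached to $A$ and this word is totally sign-skew-symmetric. The same holds for the matrix attached to any double word.*

(b) *The corresponding cluster algebra over $\mathbf C$, with frozen variables not inverted, is a polynomial ring in $N$ variables, and its initial variables are generalized minors. It equals its upper cluster algebra. Every cluster variable is a Laurent polynomial with coefficients in $\mathbf N$ in the variables of every seed.*

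For a reduced word, the ring in (b) is the coordinate ring of a Schubert cell. Inverting the frozen variables for suitable words gives all reduced double Bruhat cells, see 5.4.

**0.3.** The main step is a general criterion for folding. Let a group $\Gamma$ act on a locally finite quiver $Q$. Call an orbit *good* if no oriented path of length 1 or 2 begins and ends in it. Goodness is usually destroyed by mutation. We prove in §2 that one finite sequence of mutations can certify that it never is.

(a) *Suppose that $Q$ has a reddening sequence of orbit mutations, each performed at an orbit which is good at that moment. Then all orbits are good, and they remain good after every sequence of orbit mutations.*

The group may be infinite, with infinite stabilizers. This is what allows the folded matrix to have no symmetrizer. In §3 we obtain a second application.

(b) *Start from skew-symmetric matrices that have reddening sequences, and apply any succession of mutations and sign-skew-symmetric triangular extensions. Every matrix so obtained is totally sign-skew-symmetric.*

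The theorem of Huang and Li is the case of (b) in which one starts from $1\times1$ matrices. In 4.5 we give matrices covered by 0.2(a) which are neither skew-symmetrizable nor mutation equivalent to an acyclic matrix.

**0.4.** Folding by finite groups was studied by Dupont [Du] and Demonet [De]. The idea of unfolding a matrix without a symmetrizer to an infinite quiver is due to Huang and Li [HL]. These papers use categories of representations. Our proof of 0.3(a) instead folds by one cyclic subgroup of $\Gamma$ at a time. Such a quotient is always skew-symmetrizable, and a comparison of the quadratic terms of two $F$-polynomials finishes the argument.

Reddening sequences were used to identify two wall-crossing structures by Mou [Mo]; see also [CMQ] for coverings of quivers. Positivity for matrices already known to be totally sign-skew-symmetric is the subject of [LP], which we do not use. Other borrowed arguments are credited where they occur.

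We write $[a]_+=\max(a,0)$ and denote standard basis vectors by $e_v$.

## Contents

1. Locally finite matrices.
2. A criterion for folding.
3. Triangular extensions.
4. The matrices attached to a word.
5. Schubert cells and double Bruhat cells.

## 1. Locally finite matrices

**1.1.** A *matrix* on a set $V$ is a family of integers $B=(b_{uv})_{u,v\in V}$ with finitely many nonzero entries in each row and column. It is *skew-symmetrizable* if $d_ub_{uv}=-d_vb_{vu}$ for some positive rationals $d_u$. A *quiver* is a skew-symmetric matrix, drawn with $[b_{uv}]_+$ arrows $u\to v$. A *seed* consists of a matrix, possibly with additional *frozen* rows, and algebraically independent variables $X_u$ indexed by all the rows.

A subset $K\subset V$ is *independent* if $b_{kk'}=0$ for all $k,k'\in K$. The mutation $\mu_K$ sets $b'_{uv}=-b_{uv}$ if $u\in K$ or $v\in K$, and otherwise
$$b'_{uv}=b_{uv}+\sum_{k\in K}\big([b_{uk}]_+[b_{kv}]_+-[-b_{uk}]_+[-b_{kv}]_+\big).\tag a$$
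It replaces each $X_k$, $k\in K$, by the element $X'_k$ defined by
$$X_kX'_k=\prod_uX_u^{[b_{uk}]_+}+\prod_uX_u^{[-b_{uk}]_+}.\tag b$$
For finite $K$ this is the product of the usual commuting mutations $\mu_k$, $k\in K$. A sequence $\mathbf K=(K_1,\dots,K_m)$ is *admissible* if each $K_s$ is independent after the preceding mutations. The final matrix is denoted by $B^{\mathbf K}$.

The seed with *principal coefficients* has variables $x_v$, frozen variables $y_v$ ($v\in V$), and the identity matrix as its frozen part. After applying $\mathbf K$ we obtain variables $X_v$ and a frozen part with columns $c_v=(c_{uv})_u$. We put $\hat y_v=y_v\prod_ux_u^{b_{uv}}$.

**1.2.** Let $B$ be skew-symmetrizable and let $\mathbf K$ be admissible. For finite $V$ the following results are known.

(a) *We have $X_v=x^{g_v}F_v(\hat y)$, where $g_v$ is an integer vector and $F_v$ is a polynomial with coefficients in $\mathbf N$ and constant term 1.*

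(b) *Each $c_v$ is nonzero, and either $c_v\ge0$ or $c_v\le0$.*

(c) *If $B$ is a quiver, then $g_u\cdot c_v=\delta_{uv}$ and $\sum_ub^{\mathbf K}_{uv}\,g_u=Bc_v$.*

Let $K$ be independent for $B$. Write $g=\sum_u g(u)e_u$ and $F$ for the data of one final variable. Write $g',F'$ for the data at the same vertex, computed from the initial matrix $\mu_KB$ and the sequence $(K,K_1,\dots,K_m)$.

(d) *We have $g'(k)=-g(k)$ for $k\in K$, and for $u\notin K$,*
$$g'(u)=g(u)+\sum_{k\in K}\big([b_{uk}]_+\,g(k)-b_{uk}\min(g(k),0)\big).$$

(e) *If $K=\{k\}$, then*
$$(1+y_k)^{-[-g(k)]_+}F(y)=(1+y'_k)^{-[g(k)]_+}F'(y'),$$
*where $y'_k=y_k^{-1}$ and $y'_j=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}$ for $j\ne k$.*

For (a),(b) see [FZ07, §6] and [GHKK]. Given (b), statements (c),(d) follow from [FZ07, §6] and [NZ]. Statement (e) is the transformation rule of [FZ07, §6] (see also [DWZ, Prop. 2.4]), with its exponents evaluated by means of (d).

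**1.3.** These results extend to infinite $V$ because every computation is local. Let $S\subset V$ be finite. Put $S_m=S$. Let $S_{s-1}$ consist of $S_s$ and the neighbours of $S_s$ after $s-1$ mutations.

Let $B_0$ be a skew-symmetrizable matrix on a finite subset of $V$ containing $S_0$. Assume that its columns indexed by $S_0$, extended by zero, are those of $B$. Any large finite principal submatrix of $B$ will do. Mutate $B_0$ successively at the sets $K_s\cap S_{s-1}$.

(a) *After $s$ steps, the columns (including their frozen parts) and the variables indexed by $S_s$ are the same for $B_0$ as for $B$.*

This follows by induction on $s$. Indeed, by 1.1(a),(b), the new column and variable at $v$ are computed from the old columns and variables at $v$ and its neighbours.

Hence 1.2(a)–(c) hold for arbitrary $V$. For 1.2(d), choose $S$ to contain the support of $g$ and apply the construction to $\mu_KB$ and $(K,K_1,\dots,K_m)$. The finite matrix obtained after the first step can serve as $B_0$ for $\mathbf K$. Thus 1.2(d) also holds for arbitrary $V$.

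**1.4.** Let $B$ be skew-symmetrizable, with $V$ arbitrary. We show:

(a) *If a variable obtained from an admissible sequence has $g$-vector $-e_v$, then its $F$-polynomial satisfies*
$$F\equiv1+y_v+y_v\sum_u[-b_{uv}]_+\,y_u$$
*modulo terms of degree at least 3.*

By 1.3 we may assume that $V$ is finite. Fix $k\in V$, and expand $F$ in the variables other than $y_k$:
$$F=P_0(y_k)+\sum_{j\ne k}P_j(y_k)y_j+\cdots.$$
Expand the polynomial $F'$ of 1.2(e) in the same way, with coefficients $P'_0,P'_j$.

If $k=v$, then 1.2(e) gives $P_0(t)=(1+t)P'_0(t^{-1})$. The left side has no pole at 0, so $P'_0=1$ and $P_0=1+t$.

If $k\ne v$, then $F(y)=F'(y')$. Thus $P_0(t)=P'_0(t^{-1})$, so $P_0=1$. With $b=b_{kj}$ we also have
$$P_j(t)=t^{[b]_+}(1+t)^{-b}P'_j(t^{-1}).$$
If $b\le0$, regularity at 0 shows that $P'_j$ is constant. If $b>0$, the right side is bounded at infinity, so $P_j$ is constant. In both cases
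$$P_j(t)=P_j(0)(1+t)^{[-b_{kj}]_+}.$$

The values of $P_0$ show that the linear part of $F$ is $y_v$ and that no square $y_k^2$ occurs. Every other quadratic monomial can be written $y_jy_k$ with $k\ne v$. Its coefficient is $P_j(0)[-b_{kj}]_+=\delta_{jv}[-b_{kv}]_+$. This gives (a).

## 2. A criterion for folding

**2.1.** Let $Q=(b_{uv})$ be a quiver on $V$ and let $\Gamma$ be a group of automorphisms of $Q$. For a subgroup $H\subset\Gamma$, define a matrix $Q/H$ on the set of $H$-orbits by
$$b_{U,Hv}=\sum_{u\in U}b_{uv}.$$
It is locally finite, since any orbit adjacent to $Hu$ contains a neighbour of $u$. We show:

(a) *If $H$ is cyclic, then $Q/H$ is skew-symmetrizable.*

If two orbits $U,U'$ are finite, then $|U'|\,b_{UU'}=-|U|\,b_{U'U}$. If both are infinite, then $H$ acts freely on them, and for $u\in U$, $v\in U'$ we have
$$b_{UU'}=\sum_{h\in H}b_{hu,v}=-\sum_{h\in H}b_{h^{-1}v,u}=-b_{U'U}.$$
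No arrow joins a finite orbit to an infinite one, because its endpoint in the finite orbit would have infinitely many neighbours. So we can take $d_U=1/|U|$ for finite $U$ and $d_U=1$ for infinite $U$.

(b) *If a $\Gamma$-orbit $K$ is good, then all arrows between $K$ and any other $\Gamma$-orbit point the same way. If all $\Gamma$-orbits are good, then $Q/\Gamma$ is sign-skew-symmetric.*

Arrows $k\to u$ and $\gamma u\to k'$, with $k,k'\in K$, would give a path $k\to u\to\gamma^{-1}k'$. This proves the first assertion. If all orbits are good, then by transitivity each of the conditions $b_{UU'}>0$ and $b_{U'U}<0$ is equivalent to the existence of an arrow from $U$ to $U'$. The second assertion follows.

**2.2.** A sequence $\mathbf K$ of $\Gamma$-orbits is *good* if each term is good after the preceding mutations. Such a sequence is admissible, and all data produced by it are $\Gamma$-equivariant.

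For a subgroup $H\subset\Gamma$, let $\pi$ denote the substitutions $x_v\mapsto x_{Hv}$, $y_v\mapsto y_{Hv}$, $e_v\mapsto e_{Hv}$. We show:

(a) *If $\mathbf K$ is good, then $(K_1/H,\dots,K_m/H)$ is admissible for $Q/H$, with final matrix $Q^{\mathbf K}/H$. Its $c$-vector, variable, $g$-vector and $F$-polynomial at $Hv$ are $\pi(c_v)$, $\pi(X_v)$, $\pi(g_v)$ and $\pi(F_v)$.*

Consider one step, at a good orbit $K$, and let $b,c$ denote the current entries. The set $K/H$ is independent. For $H$-orbits $U$ and $L\subset K$, and for $k\in L$, we have
$$\sum_{u\in U}[\pm b_{uk}]_+=[\pm b_{UL}]_+,\qquad \sum_{l\in L}[\pm b_{lv}]_+=[\pm b_{L,Hv}]_+,$$
$$\sum_{u\in U}[\pm c_{uk}]_+=\Big[\pm\sum_{u\in U}c_{uk}\Big]_+ .$$
The first two equalities follow from 2.1(b), and the third from 1.2(b).

Therefore summing 1.1(a) over $u\in U$ gives 1.1(a) for the quotient, in both its mutable and its frozen rows. Likewise, applying $\pi$ to 1.1(b) gives 1.1(b) for the quotient; this is legitimate because all variables are Laurent polynomials. The assertions on matrices, $c$-vectors and variables follow by induction. Those on $g$ and $F$ follow from $\pi(\hat y_v)=\hat y_{Hv}$.

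**2.3.** An admissible sequence for a quiver is *reddening* if there is a bijection $\sigma:V\to V$ with $c_{\sigma v}=-e_v$ for all $v$. By 1.2(c), this is equivalent to $g_{\sigma v}=-e_v$ for all $v$. We show:

(a) *If $Q$ has a good reddening sequence, then every $\Gamma$-orbit is good for $Q$.*

Fix $\gamma\in\Gamma$ and $v\in V$, and let $H$ be generated by $\gamma$. The final variable at $\sigma v$ has $g$-vector $-e_v$. By 2.2(a), its image under $\pi$ is a variable for $Q/H$ with $g$-vector $-e_{Hv}$.

By 2.1(a), we can apply 1.4(a) both to $Q$ and to $Q/H$. Comparing the quadratic terms of the two $F$-polynomials gives
$$\sum_{u\in U}[-b_{uv}]_+=[-b_{U,Hv}]_+\qquad\text{for every $H$-orbit }U.\tag b$$

For $U=Hv$ the right side is zero, so there is no arrow $v\to\gamma v$. For general $U$, (b) says that the numbers $b_{uv}$, $u\in U$, do not include both a positive and a negative one. So there is no path $u\to v\to\gamma u$. Since $\gamma$ and $v$ were arbitrary, (a) follows.

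**2.4.** The next statement is an equivariant form of Muller's theorem [Mu] that the existence of a reddening sequence is invariant under mutation.

(a) *If $Q$ has a good reddening sequence $\mathbf K$, then so does $\mu_KQ$, for every $\Gamma$-orbit $K$.*

By 2.3(a), $K$ is good for $Q$. It is also good for $\mu_KQ$, since the arrows at $K$ are merely reversed. The bijection $\sigma$ is $\Gamma$-equivariant, and 1.2(c) gives $b^{\mathbf K}_{\sigma u,\sigma v}=b_{uv}$. Hence $\sigma K$ is a good orbit for $Q^{\mathbf K}$. It follows that
$$(K,K_1,\dots,K_m,\sigma K)$$
is a good sequence for $\mu_KQ$.

We first compute its final $g$-vectors with respect to $Q$. For $v\notin K$, the vector at $\sigma v$ is still $-e_v$. For $k\in K$ we have $c_{\sigma k}=-e_k$ before the last step. Setting all $y$'s equal to zero in the last exchange relation shows that the new $g$-vector at $\sigma k$ is
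$$e_k-\sum_u[b_{uk}]_+e_u.$$
By 1.2(d), with respect to $\mu_KQ$ these vectors become $-e_v$ and $-e_k$ respectively. So the sequence is reddening.

Statement 0.3(a) now follows from 2.3(a) and 2.4(a) by induction.

**2.5.** Let $\mathcal R$ be the class of finite matrices of the form $Q/\Gamma$, where $Q$ has a good reddening sequence. Combining 0.3(a), 2.1(b), 2.2(a) and 2.4(a), we obtain:

(a) *The class $\mathcal R$ is closed under mutation, and its members are totally sign-skew-symmetric. They satisfy 1.2(a),(b).*

Consider now a seed whose mutable part lies in $\mathcal R$, with finitely many arbitrary frozen rows.

(b) *Every cluster variable is a Laurent polynomial with coefficients in $\mathbf N$ in the variables of any seed. No frozen variable occurs in it with a negative exponent.*

By (a), it suffices to treat the initial seed. We use the separation argument of [FZ07, §3], which needs no symmetrizer. In any seed put $Y_k=\prod_uX_u^{b_{uk}}$, the product being over all rows. By 1.1(a),(b), the $Y_k$ transform by the rule $y\mapsto y'$ of 1.2(e), which does not involve the frozen rows. Moreover,
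$$X'_k=X_k^{-1}(1+Y_k)\prod_uX_u^{[-b_{uk}]_+}.$$
By induction, each cluster variable is therefore obtained from the one with principal coefficients in two steps. One substitutes Laurent monomials in the frozen variables for the $y_v$, and then multiplies by another such monomial. This proves the first assertion.

A given frozen variable occurs in at most one of the two products in 1.1(b), and by positivity there is no cancellation. By induction its lowest exponent in every mutable cluster variable is zero. This proves the second assertion.

## 3. Triangular extensions

**3.1.** Let $B$ be a sign-skew-symmetric matrix on a finite set $I_1\sqcup I_2$, with diagonal blocks $B_1,B_2$. It is a *triangular extension* of these blocks if $b_{ji}\ge0$ for all $j\in I_2$, $i\in I_1$. No relation between the sizes of $b_{ji}$ and $b_{ij}$ is required.

(a) *If $B_1,B_2\in\mathcal R$, then $B\in\mathcal R$.*

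Together with 2.5(a), this implies 0.3(b). The proof occupies 3.2 and 3.3.

**3.2.** Write $B_r=Q_r/\Gamma_r$, and colour each vertex of $Q_r$ by its orbit, an element of $I_r$. We build a quiver $Q$ in stages, starting from one copy of each $Q_r$.

Suppose that a vertex of colour $i$ has fewer than $|b_{ji}|$ neighbours of a colour $j$ belonging to the other block. Supply each missing neighbour by taking a vertex of colour $j$ in a new copy of the other quiver. Join the two vertices by one arrow, directed from the $I_2$ side to the $I_1$ side. The new neighbour then has one neighbour of colour $i$, which is allowed because $b_{ij}\ne0$.

The union of all stages is a locally finite quiver $Q$ in which the copies of $Q_1,Q_2$ are joined along a forest. Any colour-preserving isomorphism between two copies extends outwards, one copy at a time, to an isomorphism of the trees of copies containing them. Here we use that $\Gamma_r$ is transitive on each colour.

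Hence the group $\Gamma$ of colour-preserving automorphisms of $Q$ is transitive on each colour, and $Q/\Gamma=B$.

**3.3.** Let $V_r$ be the set of vertices with colours in $I_r$. Apply a good reddening sequence of $Q_1$ to all its copies, and then do the same for $Q_2$. We check that the resulting sequence is good and reddening. For finite quivers without a group this is the argument of [CL], [BM].

Initially $b_{uv}\ge0$ for $u\in V_2$, $v\in V_1$. During the first part of the sequence, 1.1(a) and 1.2(b) show by induction that the entry at $(u,v)$ equals
$$\sum_{w\in V_1}b_{uw}c_{wv},$$
where the $b_{uw}$ are the initial entries.

So for $k\in V_1$, the entries of column $k$ in the rows of $V_2$ and in the frozen rows all weakly have the sign of $c_k$. This sign is constant on each orbit. Hence there is no path of length two from an orbit in $V_1$ to itself through $V_2$. No arrows are created between different copies of $Q_1$. Thus the first part of the sequence is good.

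The same sign condition and 1.1(a) show that the arrows within $V_2$, and the vectors $c_u$ for $u\in V_2$, do not change. At the end of the first part, the $c$-vectors on $V_1$ are the $-e_v$, $v\in V_1$, and all connecting arrows point from $V_1$ to $V_2$.

The argument now applies with the two blocks interchanged. This proves 3.1(a).

## 4. The matrices attached to a word

**4.1.** Let $A=(a_{ij})$ be a generalized Cartan matrix on a finite set $I$. Thus $a_{ii}=2$, the other entries are integers $\le0$, and $a_{ij}=0$ if and only if $a_{ji}=0$. Fix a word $(i_1,\dots,i_N)$, and let $N_i$ be the number of occurrences of $i$.

A *chain* is an ordering $p=(p_1,\dots,p_N)$ of $[1,N]$ such that each $J_s=\{p_1,\dots,p_s\}$ is an interval; compare the admissible chains of [KKOP]. We call $i_{p_s}$ the letter of step $s$. For $s>1$ let $\epsilon(s)$ be the sign of $p_s-p_1$. The sign $\epsilon(1)$ may be chosen freely.

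The *vertices* are the pairs $v=(i,r)$ with $1\le r\le N_i$, and $i$ is the *type* of $v$. Let $s_v$ be the $r$-th step with letter $i$, and let $t_v$ be the next such step. If $r=N_i$, we put $t_v=\infty$ and call $v$ frozen.

For vertices $u,v$, not both frozen, with $s_u<s_v$, put
$$\eta(u,v)=-\eta(v,u)=\begin{cases}0&\text{if }t_u<s_v,\\ \epsilon(s_v)&\text{if }t_u=s_v,\\ -(\epsilon(s_v)+\epsilon(t_u))/2&\text{if }s_v<t_u<t_v,\\ (\epsilon(t_v)-\epsilon(s_v))/2&\text{if }t_v<t_u.\end{cases}$$
Put also $\eta(v,v)=0$. For $u$ of type $j$ and mutable $v$ of type $i$, define
$$b_{uv}=\eta(u,v)\ \text{ if }j=i,\qquad b_{uv}=|a_{ji}|\,\eta(u,v)\ \text{ if }j\ne i.$$

Let $\tilde B(p)$ be this matrix and $B(p)$ its mutable part. Then $B(p)$ is the mutable part of the matrix of [BFZ, §2] for the double word $(\epsilon(s)i_{p_s})_s$. Every double word arises in this way: take for $(i_1,\dots,i_N)$ its negative letters in reverse order, followed by its positive letters.

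The matrix of the word itself corresponds to the chain $p^+=(1,\dots,N)$. We also put $p^-=(N,\dots,1)$.

**4.2.** Choose a forest $\mathcal T$ whose vertices have types in $I$, such that:

- every vertex of type $i$ has exactly $|a_{ji}|$ neighbours of type $j\ne i$, and none of type $i$;
- there is one tree for each connected component of the Dynkin diagram.

Such a tree is built outwards from one vertex. This is possible because $a_{ji}\ne0$ implies $a_{ij}\ne0$. Extending isomorphisms outwards shows that the group $\Gamma$ of type-preserving automorphisms is transitive on each type.

Let $Q(p)$ be the following quiver. Its vertices are the pairs $(v,x)$, where $v$ is mutable and $x\in\mathcal T$ has the type of $v$. Its entry at $((u,x),(v,x'))$ is $\eta(u,v)$ if $x,x'$ are equal or adjacent, and is zero otherwise.

The $\Gamma$-orbits are the sets $K_v$ of pairs with first component $v$. There are no arrows within $K_v$, and the direction of all arrows between $K_u$ and $K_v$ is given by $\eta(u,v)$. Hence:

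(a) *All orbits of $Q(p)$ are good, and $Q(p)/\Gamma=B(p)$.*

**4.3.** A *move* $p\to p'$ between two chains interchanges consecutive entries $p_s<p_{s+1}$. Then $J_{s-1}$ is the set of integers strictly between these entries. The signs at steps $s,s+1$ change from $(-,+)$ to $(+,-)$, with a suitable choice of $\epsilon(1)$ if $s=1$.

Every chain is obtained from $p^+$ by moves. Indeed, in any other chain take the first step after step 1 with negative sign and interchange it with the preceding step. This gives a chain with fewer inversions.

The following computation is familiar in the symmetrizable case, see [SW].

(a) *If steps $s,s+1$ have different letters, then $\tilde B(p')=\tilde B(p)$ and $Q(p')=Q(p)$. If they have the same letter, and $v$ is the vertex with $s_v=s$, then $\tilde B(p')=\mu_v\tilde B(p)$ and $Q(p')=\mu_{K_v}Q(p)$.*

Write $u\wedge v$ for the matrix with $1$ at $(u,v)$ and $-1$ at $(v,u)$, extended bilinearly. Let $v_s^+$ be the vertex beginning at step $s$. Let $v_s^-$ be the vertex ending there, or $0$ if there is none. Let $w_s$ be the sum of the vertices $u$ with $s_u<s<t_u$. Ignoring entries between frozen vertices, the definition of $\eta$ reads
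$$\eta=\sum_s\epsilon(s)\Big(v_s^-\wedge v_s^++\tfrac12(v_s^+-v_s^-)\wedge w_s\Big).$$

Suppose that the two letters differ. Put $\delta=v_s^+-v_s^-$ and $\delta'=v_{s+1}^+-v_{s+1}^-$. The move changes $\eta$ by $-\frac12(\delta\wedge\delta'+\delta'\wedge\delta)=0$.

Suppose that the letters agree. Put $h=v_s^-+v_{s+1}^+$ and $w=w_s=w_{s+1}$. Steps $s,s+1$ together contribute
$$v\wedge(h-w)+\tfrac12\,h\wedge w\tag b$$
to $\eta$, and no other step involves $v$. The move changes the sign of (b). So it reverses the entries at $v$ and adds $w\wedge h$.

On the other hand, the paths of length two through $K_v$ are the paths
$$(u,x)\to(v,x')\to(u',x'),$$
where $u$ occurs in $w$, $u'$ occurs in $h$, and $x,x'$ are adjacent. Each is determined by its endpoints. Hence $\mu_{K_v}$ has exactly the effect just described. The same computation with the weights $|a_{ji}|$ applies to $\tilde B(p)$. This proves (a).

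**4.4.** Choose a sequence of moves from $p^+$ to $p^-$. By 4.2(a) and 4.3(a), it gives a good sequence for $Q(p^+)$. For finite quivers, sequences of this kind occur in [GLS11] and [SW]. We show:

(a) *This sequence is reddening.*

Let $k_1<\dots<k_{N_i}$ be the positions of $i$ in the word. For $x$ of type $i$, introduce independent symbols $f_{k_r,x}$ and identify $e_{((i,r),x)}$ with $f_{k_r,x}-f_{k_{r+1},x}$. We claim that at each chain $p$ in the sequence,
$$c_{(v,x)}=f_{p_{s_v},x}-f_{p_{t_v},x}.\tag b$$

This holds for $p^+$, and is unaffected by a move with different letters. In a move with equal letters we have $p_s<p_{s+1}$, so $c_{(v,x)}\ge0$. By 1.1(a) and 4.3(b), the mutation negates this vector and adds it to $c_{(u',x)}$ for each mutable $u'$ occurring in $h$. It changes nothing else. This is the effect on (b) of interchanging $p_s$ and $p_{s+1}$, so the claim holds.

For $p^-$, formula (b) gives $c_{((i,r),x)}=-e_{((i,N_i-r),x)}$. This proves (a).

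Thus $B(p^+)\in\mathcal R$. By 2.5(a) and 4.3(a), we have $B(p)\in\mathcal R$ for every chain $p$. This proves 0.2(a).

**4.5.** We check that 0.2(a) goes beyond the skew-symmetrizable and mutation-acyclic cases. Suppose that $A$ has a principal submatrix of type $A_5$ on $1,\dots,5$, and a non-symmetrizable principal submatrix on $6,7,8$. Take the word
$$(1,2,1,3,2,1,4,3,2,1,5,4,3,2,1,6,7,8,6,7,8).$$
The mutable vertices of types $6,7,8$ show that $B(p^+)$ is not skew-symmetrizable. The other ten form a triangular grid $E$, which triangulates a disc by oriented triangles. This quiver has elliptic type $E_8^{(1,1)}$ and is not mutation-acyclic [GLS05], [FST].

Suppose that $B(p^+)$ were mutation equivalent to an acyclic matrix. By §3, that matrix is the quotient of an oriented forest with a good reddening sequence. So $B(p^+)$ is the quotient of a quiver $Q'$ obtained from this forest by orbit mutations.

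All orbits of $Q'$ are good and the entries of $E$ are $0,\pm1$. Hence the part of $Q'$ over $E$ is a covering of the graph $E$. Every triangle lifts to a triangle. Otherwise there would be a lift $u\to v\to w\to u'$ with $u'\ne u$, and mutation at the orbit of $v$ would give a path $u\to w\to u'$, contrary to 0.3(a).

The covering is therefore trivial. By 1.3(a), $E$ is then a full subquiver of a finite mutation-acyclic quiver. Such subquivers are mutation-acyclic [BMR], a contradiction.

## 5. Schubert cells and double Bruhat cells

**5.1.** Let $\mathfrak g$ be the complex Lie algebra with generators $\mathsf e_i,\mathsf f_i,\mathsf h_i$ and the Chevalley–Serre relations, with $[\mathsf h_i,\mathsf e_j]=a_{ij}\mathsf e_j$. It is graded by the root lattice. We do not need to compare it with its reduced quotient, a question treated in [N].

For $\lambda\in\mathbf N^I$, let $L(\lambda)$ be the quotient of the Verma module by its largest proper graded submodule. It is integrable. Let $\xi_\lambda$ be its highest weight vector.

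The free product of copies $SL_2^{(i)}$ of $SL_2(\mathbf C)$, $i\in I$, acts on every integrable module. For an element $\beta$ of this group, let $\Delta_\lambda(\beta)$ be the coefficient of $\xi_\lambda$ in $\beta\xi_\lambda$. For the $i$-th fundamental weight we write $L_i$, $\xi_i$, $\Delta_i$. The function $\Delta_i$ is invariant on both sides under $SL_2^{(j)}$, for $j\ne i$.

Put $\beta_i(z)=\begin{pmatrix}z&-1\\1&0\end{pmatrix}\in SL_2^{(i)}$. We need the following form of the determinantal identity of [FZ99]:
$$\Delta_i(\beta_i(z)\beta)\,\Delta_i(\beta\beta_i(z'))=\Delta_i(\beta)\,\Delta_i(\beta_i(z)\beta\beta_i(z'))+\prod_{j\ne i}\Delta_j(\beta)^{|a_{ji}|}.\tag a$$

Here is a proof valid for every $A$. Let $M(\beta)$ be the $2\times2$ block of the action of $\beta$ on $L_i$ corresponding to $\xi_i,\mathsf f_i\xi_i$. We have $M(h\beta h')=hM(\beta)h'$ for $h,h'\in SL_2^{(i)}$. A $2\times2$ computation shows that the left side of (a), minus the first term on the right, equals $\det M(\beta)$.

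This determinant is the diagonal coefficient of $\beta$ at $\xi_i\wedge\mathsf f_i\xi_i\in\Lambda^2L_i$. The product in (a) is the diagonal coefficient of $\beta$ at $\bigotimes_{j\ne i}\xi_j^{\otimes|a_{ji}|}$. These two vectors are highest weight vectors of the same weight $\lambda$. Each generates a graded module mapping onto $L(\lambda)$. So both coefficients equal $\Delta_\lambda(\beta)$, and (a) follows.

**5.2.** Let $R=\mathbf C[z_1,\dots,z_N]$. For an interval $J=[k,l]$, put
$$\beta_J=\beta_{i_k}(z_k)\cdots\beta_{i_l}(z_l),$$
and put $\beta_\emptyset=1$. If $k\le l$ and $i_k=i_l=i$, put $D[k,l]=\Delta_i(\beta_{[k,l]})\in R$. In particular $D[k,k]=z_k$.

For any interval $J$ we have $\Delta_i(\beta_J)=D[k,l]$, where $k,l$ are the first and last positions of $i$ in $J$. If there are no such positions, then $\Delta_i(\beta_J)=1$. We show:

(a) *The polynomials $D[k,l]$ are irreducible and pairwise non-proportional.*

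Let $k<l$. Let $k^+$ be the next position of $i$ after $k$, and $l^-$ the previous position of $i$ before $l$. Computing with $M$ shows that $D[k,l]$ has the form $z_lD[k,l^-]$ plus terms free of $z_l$. It also has the form $z_kD[k^+,l]$ plus terms free of $z_k$. By induction it is nonzero, and the first and last variables occurring in it are $z_k$ and $z_l$. This proves non-proportionality.

For irreducibility we use induction on $l-k$. If $D[k,l]$ were reducible, it would have a nonconstant factor free of $z_l$. This factor divides $D[k,l^-]$, so by induction $D[k,l^-]$ divides $D[k,l]$. By 5.1(a), $D[k,l^-]$ then divides
$$\prod_{j\ne i}\Delta_j(\beta_{[k+1,l-1]})^{|a_{ji}|}.$$
This is a nonzero polynomial free of $z_k$, whereas $D[k,l^-]$ involves $z_k$. The contradiction proves (a).

**5.3.** For a chain $p$ and a vertex $v$ of type $i$, put $D_v(p)=\Delta_i(\beta_{J_{s_v}})$.

For $p=p^+$, the polynomial with $s_v=l$ has degree one in $z_l$ and involves no later variable. So these $N$ polynomials are algebraically independent and generate $\mathbf C(z_1,\dots,z_N)$. Together with $\tilde B(p^+)$ they form a seed.

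By 0.2(a), this seed defines a cluster algebra $\mathcal A$ over $\mathbf C$, in which we do not invert the frozen variables. Let $\mathcal U$ be the intersection, over all seeds, of the algebras generated by the variables of the seed and the inverses of its mutable variables. We show:

(a) $\mathcal A=\mathcal U=R$.

A move with different letters changes none of the $D_v(p)$. A move with equal letters changes only the one at the vertex $v$ of 4.3(a). By 4.3(b), the exchange relation at $v$ is precisely 5.1(a) with $\beta=\beta_{J_{s-1}}$. Hence every chain gives a seed of $\mathcal A$.

A chain beginning with $k$ has $z_k$ among its variables. Thus $R\subset\mathcal A$. By 2.5(b), $\mathcal A\subset\mathcal U$.

For the remaining inclusion we use a codimension two argument as in [BFZ, §2], in the form with only two charts that appears in [L, §6]. The mutable variables for $p^+$ are the $D[k,l]$ in which $k$ is the first position of its letter and $l$ is not the last. Those for $p^-$ are the $D[k,l]$ in which $l$ is the last position and $k$ is not the first. By 5.2(a), the products of these two families are coprime in $R$.

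An element of $\mathcal U$ can be written with a power of either product as its denominator. It therefore lies in $R$. This proves (a), and together with 2.5(b) it proves 0.2(b).

**5.4.** Let $G$ be the simply connected complex Kac–Moody group of $A$, with opposite Borel subgroups $B^\pm$ and torus $T=B^+\cap B^-$. We use its Bruhat and Birkhoff decompositions, which hold for every $A$, see [T], [Ku].

If $(i_1,\dots,i_N)$ is a reduced word for $w$, then $z\mapsto\beta_{[1,N]}(z)B^+$ is an isomorphism from $\mathbf C^N$ onto the Schubert cell $B^+wB^+/B^+$. Hence:

(a) *The coordinate ring of every Schubert cell of $G$ is the cluster algebra of 5.3.*

Now let $G^{w,w'}=B^+wB^+\cap B^-w'B^-$. Take a word whose first $q$ letters form a reduced word for $w'^{-1}$ and whose remaining letters form a reduced word for $w$. For $h\in G^{w,w'}$ there is a unique $z\in\mathbf C^N$ such that
$$hB^-=\beta_{[1,q]}(z)^{-1}B^-,\qquad hB^+=\beta_{[q+1,N]}(z)B^+.$$

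Conversely, for given $z$ these two cosets meet if and only if $\beta_{[1,N]}(z)\in B^-B^+$. Their intersection is then a single coset of $T$. By the Birkhoff decomposition, the condition says that all $\Delta_i(\beta_{[1,N]}(z))$ are nonzero, that is, that no frozen variable vanishes at $z$.

This identifies $G^{w,w'}/T$ with a principal open subset of $\mathbf C^N$, as in the symmetrizable case [SW]. We give it the resulting structure of an affine variety. From 5.3(a) we obtain:

(b) *The coordinate ring of every reduced double Bruhat cell $G^{w,w'}/T$ is the cluster algebra of 5.3 with its frozen variables inverted.*
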